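# Locally compact quantum groups from non-exact group factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stachura attached a C\*-algebraic quantum group to every double Lie group $G=AB$, $A\cap B=\{e\}$. Baaj, Skandalis and Vaes extended this to locally compact groups with $AB$ conull, still assuming $A\cap B=\{e\}$. We show that it is enough for a twisted group von Neumann algebra of $A\cap B$ to be a type I factor. The intersection may be noncompact and nonamenable, and a 3-cocycle on $G$ is allowed. When the 3-cocycle is trivial, we also determine the C\*-algebras up to stable isomorphism and decide when the quantum group is regular or semi-regular.

## 1. Results

Groups are locally compact and second countable, Hilbert spaces are separable, and von Neumann algebras have separable predual. "Quantum group" means locally compact quantum group in the sense of [KV]. We write $[X]$ for the closed linear span, and $\mathbb B$, $\mathbb K$ for bounded and compact operators. Measure-class isomorphisms act unitarily on $L^2$ by push-forward of half-densities. The notation $\delta_x\mapsto f(x)\delta_{\tau x}$ means multiplication by $f$ followed by push-forward by $\tau$.

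For a multiplicative unitary $V$ on $H\otimes H$, with $\mu$ ranging over $\mathbb B(H)_*$ and $\Sigma$ the flip, put
$$S=[(\mu\otimes\mathrm{id})V],\qquad \hat S=[(\mathrm{id}\otimes\mu)V],\qquad \mathcal C(V)=[(\mathrm{id}\otimes\mu)(\Sigma V)].$$
Then $V$ is *regular* if $\mathcal C(V)=\mathbb K(H)$, and *semi-regular* if $\mathcal C(V)\supset\mathbb K(H)$.

### 1.1 What was known

Let $A,B\subset G$ be closed subgroups with $A\cap B=\{e\}$, and write $g=a_L(g)b_R(g)$ on $AB$. When $AB$ is conull, there is a multiplicative unitary $W$, the push-forward by
$$(s,t)\mapsto\big(s\,a_L(t)^{-1},\ b_R(s\,a_L(t)^{-1})\,t\big).$$

* Stachura [St] treated Lie groups with $G=AB$. He showed that $\Delta(x)=W(x\otimes1)W^*$ makes the groupoid algebra $C_0(G/B)\rtimes_rB$ a quantum group.
* Vaes and Vainerman [VV] constructed bicrossed products with cocycles. Baaj, Skandalis and Vaes [BSV] treated all locally compact $G$ with $AB$ conull. They proved that $S=C_0(G/B)\rtimes_rB$, that $W$ is regular exactly when $G=AB$, and that it is semi-regular exactly when $AB$ is open.

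Nontrivial intersections were understood in two situations.

* For finite $G$, Ostrik [O] showed that $G=AB$, with a nondegenerate 2-cocycle on $A\cap B$, gives a Hopf algebra.
* A single group whose twisted von Neumann algebra is a type I factor gives a Galois object, and hence a quantum group by De Commer's theorem [DC]; see [BGNT]. This is the situation $A=G$.

I know of no earlier general result for two proper subgroups of a locally compact group with nontrivial intersection.

### 1.2 The construction

Let $A,B\subset G$ be closed subgroups and $K=A\cap B$. Let $\omega:G^3\to\mathbb T$ and $\psi_C:C^2\to\mathbb T$ ($C=A,B$) be normalized Borel functions with
$$\omega(h,k,l)\,\omega(g,hk,l)\,\omega(g,h,k)=\omega(gh,k,l)\,\omega(g,h,kl),\tag{1}$$
$$\psi_C(h,k)\,\psi_C(g,hk)=\omega(g,h,k)\,\psi_C(g,h)\,\psi_C(gh,k).\tag{2}$$
Then $\sigma=\psi_A\bar\psi_B$ is a 2-cocycle on $K$. Our hypotheses are:

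* **(H1)** $G\setminus AB$ has Haar measure zero.
* **(H2)** The twisted group von Neumann algebra $W^*(K,\sigma)$ is a type I factor.

A *word* is an alternating string $\mathbf w=C_0\cdots C_n$, $n\ge1$, in the letters $A,B$. Put $\mathcal H_{\mathbf w}=L^2(C_0\times\dots\times C_n)$. For a point $\mathbf c=(c_0,\dots,c_n)$ put
$$h_i=c_i\cdots c_n,\qquad \Omega(\mathbf c;g)=\prod_{i<n}\bar\omega(c_i,h_{i+1},g),$$
and call $h_0$ its *degree*. Define unitaries
$$\lambda_g\delta_{\mathbf c}=\psi_{C_0}(g,c_0)\,\omega(g,c_0,h_1)\,\delta_{(gc_0,c_1,\dots,c_n)}\qquad(g\in C_0),$$
$$\rho_g\delta_{\mathbf c}=\psi_{C_n}(c_n,g)\,\Omega(\mathbf c;g)\,\delta_{(c_0,\dots,c_{n-1},c_ng)}\qquad(g\in C_n).$$

A *morphism* between two words with the same end letters is a bounded operator intertwining $\lambda$, $\rho$ and the functions of the degree. When a letter is added on the left, a morphism $t$ extends to $1\otimes t$. When a letter is added on the right, it extends to $\Omega(t\otimes1)\Omega^*$, where $\Omega=\Omega(\mathbf c;c_{n+1})$.

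We shall see that the endomorphisms of the words $AB$ and $BA$ form type I factors. Choose a minimal projection in each. Let $\mathcal H_n$ be the space of the word $ABA\cdots$ with $n+1$ letters. The chosen projections extend to commuting projections $p_0,\dots,p_{n-1}$ on $\mathcal H_n$, one for each pair of adjacent letters. Put $X_n=p_0\cdots p_{n-1}\mathcal H_n$.

Let $H$ be the space of morphisms $\mathcal H_1\to\mathcal H_3$ supported on $X_1$ with range in $X_3$. It is a Hilbert space, with $v^*u=\langle u,v\rangle p_0$. For $u\in H$, let $u_{[1]}$ and $u_{[2]}$ be its extensions by two letters on the right and on the left respectively. Define $w_1,w_2:H\otimes H\otimes X_1\to X_5$ by
$$w_1(u\otimes v\otimes x)=u_{[1]}vx,\qquad w_2(u\otimes v\otimes x)=v_{[2]}ux.\tag{3}$$

### 1.3 The theorems

**Theorem A.** *Assume (H1) and (H2). Then $w_1,w_2$ are unitary and $w_1^*w_2=V\otimes1$, where $V$ is, up to unitary equivalence, the right regular representation of a locally compact quantum group. If $K=\{e\}$ and $\omega=\psi_A=\psi_B=1$, then $H=L^2(G)$ and $V=W$.*

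In particular, by [KV], $\Delta(x)=V(x\otimes1)V^*$ is a coassociative comultiplication on the C\*-algebra $S$. It satisfies both density conditions and has left and right KMS Haar weights.

For $\omega=1$ and $C,C'\in\{A,B\}$, let
$$D_{CC'}=C_0(G)\rtimes_{r,\ \psi_C\times\bar\psi_{C'}}(C\times C')$$
be the reduced twisted crossed product for the action $g\mapsto cgc'^{-1}$. If $\psi_B=1$, then $D_{BB}$ is Morita equivalent to $C_0(G/B)\rtimes_rB$. A C\*-algebra is *elementary* if it is isomorphic to the compact operators on a nonzero Hilbert space.

**Theorem B.** *Assume (H1), (H2) and $\omega=1$.*

1. *There are isomorphisms, which extend to the generated von Neumann algebras,*
$$S\otimes\mathbb K\cong D_{BB}\otimes\mathbb K,\qquad \hat S\otimes\mathbb K\cong D_{AA}\otimes\mathbb K,\qquad [S\hat S]^{\rm op}\otimes\mathbb K\cong D_{AB}\otimes\mathbb K.$$
2. *$V$ is regular if and only if $G=AB$ and $C_r^*(K,\sigma)$ is elementary.*
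3. *$V$ is semi-regular if and only if $AB$ is open and $C_r^*(K,\sigma)$ has an elementary ideal.*

Hypothesis (H2) is necessary for part 1; see the end of §4. I do not determine the C\*-algebras for $\omega\ne1$, and I do not compare with [VV] when $K=\{e\}$ and the cocycles are nontrivial.

The Haar weights come from the Enock–Nest theorem, applied to the composite of a fixed point inclusion and a crossed product inclusion. For finite groups, such composites were studied by Bisch–Haagerup [BH] and Izumi–Kosaki [IK]. Obtaining a multiplicative unitary from intertwiners, as in (3), is an idea of Cuntz and Longo [L].

## 2. A criterion for obtaining a quantum group

### 2.1 Arrows and weights

An *arrow* $\theta:P\rightsquigarrow P'$ between von Neumann algebras is a faithful normal \*-homomorphism $P\to\mathbb B(E)\otimes P'$, not necessarily unital. We compose from left to right: $\theta\eta=(\mathrm{id}\otimes\eta)\circ\theta$. The space $\mathrm{Hom}(\theta,\theta')$ consists of the intertwiners in $\theta'(1)(\mathbb B(E,E')\otimes P')\theta(1)$. An intertwiner $t$ extends on the right to $(\mathrm{id}\otimes\eta)(t)$, and on the left to the cut-down of $1\otimes t$.

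An arrow defines a bimodule $\theta(1)(E\otimes L^2P')$. Composition corresponds to Connes fusion, and a *conjugate* $\bar\theta$ is an arrow defining the conjugate bimodule. We write $\theta\sim\theta'$ if the infinite multiples of $\theta$ and $\theta'$ are unitarily equivalent. Composition and conjugation preserve $\sim$.

Let $\xi:P\rightsquigarrow P'$ be an arrow between factors. Put $N_0=P$, and let $N_n$ be the corner into which the composite of the first $n$ terms of $\xi,\bar\xi,\xi,\dots$ maps unitally. Then $(N_n)$ is the Jones tower of $N_0\subset N_1$. The algebra $N_i'\cap N_j$ consists of the extended endomorphisms of the composite of terms $i+1,\dots,j$. Also, $\mathrm{Hom}(\xi,\xi\bar\xi\xi)$ is the space of $N_0$-$N_1$-bimodule maps $L^2N_1\to L^2N_2$.

A *weight for* $\theta$ is a normal semifinite faithful (n.s.f.) operator valued weight $T$ from $\theta(1)(\mathbb B(E)\otimes P')\theta(1)$ to $\theta(P)\cong P$; see [H]. For any arrow $\eta$ into $P$, the map $\mathrm{id}\otimes T$ restricts to a normal faithful operator valued weight $\mathrm{End}(\eta\theta)\to\mathrm{End}(\eta)$. We call $T$ *semifinite over* $\eta$ if this restriction is semifinite. That is, the left ideal
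$$\mathfrak N=\{y\in\mathrm{End}(\eta\theta):(\mathrm{id}\otimes T)(y^*y)\text{ is bounded}\}$$
is weakly dense. Suppose that $T$ is semifinite over $\eta$. Then three rules hold.

* **(W1)** $T$ is semifinite over every $\eta'\sim\eta$. Indeed, choose $t_i\in\mathrm{Hom}(\eta,\eta')$ with $\sum t_it_i^*=1$. The ideal for $\eta'$ contains $t_i\mathfrak Nt_i^*$, so its weak closure contains $1$.
* **(W2)** $T$ is semifinite over every composite $\eta'\eta$, because the ideal for $\eta'\eta$ contains the left extension of $\mathfrak N$.
* **(W3)** If a weight $T'$ for $\theta'$ is semifinite over $\eta\theta$, then the weight $T\circ(\mathrm{id}\otimes T')$ for $\theta\theta'$ is semifinite over $\eta$. Its restriction is a composite of two n.s.f. operator valued weights.

### 2.2 The Enock–Nest theorem

We use the following result of [EN, E], as formulated in [V1, Theorem 5.1].

**Theorem (Enock–Nest).** *Let $N_0\subset N_1$ be an irreducible inclusion of factors with an n.s.f. operator valued weight $T_1$. Let $T_n:N_n\to N_{n-1}$ be the dual operator valued weights in the Jones tower. Assume:*

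1. *$T_2$ is semifinite on $N_0'\cap N_2$, and $T_3$ is semifinite on $N_1'\cap N_3$.*
2. *$\mathbb C\subset N_0'\cap N_2\subset N_0'\cap N_3$ is a basic construction.*

*Then there are a quantum group $(M,\Delta)$ and an action $\beta:N_1\to M\otimes N_1$ such that $N_0\subset N_1\subset N_2$ is isomorphic to*
$$1\otimes N_1^\beta\ \subset\ \beta(N_1)\ \subset\ M\ltimes N_1=(\beta(N_1)\cup\hat M\otimes1)''.\tag{4}$$

We need two further facts about (4). First, $M\ltimes N_1$ is in standard form on $L^2M\otimes L^2N_1$, and $N_1$ acts on the right through the second factor [V1, §3]. Second, $N_1'\cap N_2=\mathbb C$ implies $\beta(N_1)'\cap(\mathbb B(L^2M)\otimes N_1)=M'\otimes1$ [V2, §2].

**Lemma 1.** *Let $\theta$ be an arrow between factors such that $\mathrm{End}(\theta)$ is a type I factor and $\theta\bar\theta\theta\sim\theta$. Suppose that $\theta$ has a weight semifinite over $\bar\theta$, and that $\bar\theta$ has a weight semifinite over $\theta$. Then the tower of an irreducible summand $\xi$ of $\theta$ satisfies the Enock–Nest hypotheses.*

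*Proof.* The arrows $\theta,\bar\theta$ are multiples of $\xi,\bar\xi$, and all choices of $\xi$ are equivalent.

*Condition 1.* Let $T$ be the weight for $\theta$. Its modular group $\sigma^T$ on the type I factor $\mathrm{End}(\theta)$ has the form $\mathrm{Ad}\,h^{it}$. Let $p$ be the rank one projection onto a vector of compact spectral support for $\log h$. Then $p$ is entire analytic.

For every faithful normal state $\varphi$, the modular group of $\varphi\circ T$ restricts to $\sigma^T$. Hence
$$\varphi T(pyp)\le\|\sigma^T_{i/2}(p)\|^2\,\varphi T(y)\qquad(y\ge0).$$
The same estimate holds for $\mathrm{id}\otimes T$ and $1\otimes p$. So compression by $p$ preserves the square-integrable elements of $T$ and of $\mathrm{id}\otimes T$.

It follows that $T$ restricts to a weight for $\xi=p\,\theta(\cdot)$ that is semifinite over $\bar\theta$. By (W1) it is semifinite over $\bar\xi$. Symmetrically, $\bar\xi$ has a weight semifinite over $\xi$. For an irreducible inclusion, n.s.f. operator valued weights are unique up to a scalar [H]. So these two weights induce multiples of $T_3$ and $T_2$, which proves condition 1.

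*Condition 2.* Put $H=\mathrm{Hom}(\xi,\xi\bar\xi\xi)$ and $\mathcal A=N_0'\cap N_2$. Since $\xi\bar\xi\xi\sim\xi$, we have $L^2N_2=H\otimes L^2N_1$ as $N_0$-$N_1$-bimodules. Therefore
$$N_0'\cap N_3=\mathbb B(H),\qquad L^2N_3=L^2N_2\otimes_{N_1}L^2N_2=H\otimes L^2N_2.$$
We must show that $H\cong L^2\mathcal A$ as left $\mathcal A$-modules.

Recall the GNS map of an n.s.f. operator valued weight $T:N\to N^\circ$. Each $y$ with $T(y^*y)$ bounded gives a right $N^\circ$-linear operator $\Lambda_T(y):L^2N^\circ\to L^2N$. The ranges of these operators are total, and
$$\Lambda_T(y)^*\Lambda_T(y')=T(y^*y'),\qquad\Lambda_T(nyn^\circ)=n\Lambda_T(y)n^\circ.$$

For such $y\in\mathcal A$, the operator $\Lambda_{T_2}(y)$ is left $N_0$-linear, so it lies in $H$. This embeds $L^2\mathcal A$ in $H$ as a left module.

By (W2), $T_3$ restricts to an n.s.f. operator valued weight $T':\mathbb B(H)\to\mathcal A$. For square-integrable $y\in\mathbb B(H)$, the operator $\Lambda_{T_3}(y):L^2N_2\to H\otimes L^2N_2$ is an $N_0$-$N_2$-bimodule map. So it is a column with entries in $\mathcal A$. Thus
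$$\Lambda_{T'}(y)\zeta\mapsto\Lambda_{T_3}(y)\zeta\qquad(\zeta\in L^2\mathcal A)$$
is an isometric $\mathbb B(H)$-$\mathcal A$-bimodule map from $L^2\mathbb B(H)=H\otimes\bar H$ to $H\otimes L^2\mathcal A$. It embeds $\bar H$ in $L^2\mathcal A$ as a right module, hence $H$ in $L^2\mathcal A$ as a left module. Two representations that embed in each other are equivalent. ∎

**Lemma 2.** *Let $\xi$ be an irreducible arrow between factors whose tower has the form (4). Let $V_0$ be the right regular representation of $(M,\Delta)$, and put $H=\mathrm{Hom}(\xi,\xi\bar\xi\xi)$.*

*Then formulas (3) define unitary intertwiners $w_1,w_2$ from $1_{H\otimes H}\otimes\xi$ to $\xi\bar\xi\xi\bar\xi\xi$, and $V=w_1^*w_2$ is unitarily equivalent to $V_0$. Moreover $H\cong L^2M$, and $N_0'\cap N_5\cong\mathbb B(H\otimes H)$ in such a way that*
$$\begin{gathered}N_0'\cap N_3=\mathbb B(H)\otimes1,\qquad N_2'\cap N_5=V_0(1\otimes\mathbb B(H))V_0^*,\\ N_1'\cap N_5=V_0(M'\otimes\mathbb B(H))V_0^*.\end{gathered}\tag{5}$$

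*Proof.* The standard form of $M\ltimes N_1$ shows that $\xi\bar\xi\xi$ is a multiple of $\xi$. So $w_1,w_2$ are unitary, and $V\in\mathbb B(H\otimes H)$ by irreducibility. The standard form also identifies $H=L^2M$ and $N_3=\mathbb B(H)\otimes N_1$, with $N_1$ and $N_2$ embedded as in (4). The matrix entries of $y\in N_3$ are $u^*yv$, for $u,v\in H$.

Taking matrix entries twice gives $w_1^*yw_1=(\mathrm{id}\otimes\beta)(y)$ for $y\in N_3$. Since $V_0\in\hat M'\otimes M$ implements $\Delta$,
$$(\mathrm{id}\otimes\beta)(y)=(V_0)_{12}\,y_{13}\,(V_0)_{12}^*\qquad(y\in N_2).$$
Together with $N_2'\cap N_3=\mathbb C$ and $N_1'\cap N_3=M'\otimes1$, this gives (5).

Elements of $N_2$ commute with each $v_{[2]}$, so $w_2^*yw_2=y_{13}$ for $y\in N_2$. Hence $V_0^*V$ commutes with all these $y_{13}$. As $N_2'\cap N_3=\mathbb C$, we get $V=V_0(1\otimes z)$ for a unitary $z$.

Next, $V$ satisfies the pentagon equation. An element of $H$ replaces one $\xi$ by $\xi\bar\xi\xi$, so we may view it as a binary vertex. Each planar binary tree with three vertices, numbered from left to right, gives a unitary $H^{\otimes3}\to\mathrm{Hom}(\xi,(\xi\bar\xi)^3\xi)$. Rotating the edge between vertices $i<j$ changes this unitary by $V_{ij}$. The two routes from the right comb to the left comb give $V_{12}V_{13}V_{23}=V_{23}V_{12}$.

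Substitute $V=V_0(1\otimes z)$ and use the pentagon equation for $V_0$. The result is $(z\otimes z)V_0=V_0(z\otimes1)$. Therefore $V=(z\otimes z)^*V_0(z\otimes z)$. ∎

## 3. Proof of Theorem A

A *graded space* is a space $L^2(Z)$ with a Borel degree map $Z\to G$. Tensor products are graded by the product of the degrees. An operator is *graded* if it intertwines the functions of the degree.

### 3.1 Words of two letters

**Lemma 3.** *Assume only (H1). The graded spaces $L^2(A\times B)$ and $L^2(B\times A)$ are multiples of $L^2(G)$. The endomorphism algebras of the words $AB$ and $BA$ are $W^*(K,\bar\sigma)$ and $W^*(K,\sigma)$.*

*Proof.* Since $BA=(AB)^{-1}$ is also conull, it suffices to treat $AB$. This set is an orbit of $A\times B$ with stabilizer $K$. Haar measure on it is nonzero and quasi-invariant, so it lies in the unique invariant measure class. A Borel section then gives a measure-class isomorphism $A\times B\cong G\times K$ over $G$. This proves the first claim.

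For $k\in K$ define
$$z_k\delta_{(a,kb)}=\psi_A(a,k)\,\bar\psi_B(k,b)\,\omega(a,k,b)\,\delta_{(ak,b)}.$$
Use (2), together with (1) at $(g,a,k,b)$, $(a,k,b,g)$ and $(a,k,k',b)$ respectively. This gives
$$z_k\lambda_g=\lambda_gz_k,\qquad z_k\rho_g=\rho_gz_k,\qquad z_{k'}z_k=\sigma(k,k')z_{kk'}.$$

The graded operators form the algebra $L^\infty(G)\otimes\mathbb B(L^2K)$. By the Stone–von Neumann–Mackey theorem, this is the twisted crossed product $L^\infty(A\times B)\rtimes_{\bar\sigma}K$, generated by $L^\infty(A\times B)$ and the $z_k^*$.

The automorphisms $\mathrm{Ad}\,\lambda_a$ and $\mathrm{Ad}\,\rho_b$ fix the $z_k$ and translate $L^\infty(A\times B)$. Represent the crossed product regularly in $L^\infty(A\times B)\otimes\mathbb B(L^2K)$. There these automorphisms act by translation of the first factor. So the fixed algebra is the intersection with $1\otimes\mathbb B(L^2K)$, which is $W^*(K,\bar\sigma)$. ∎

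The two algebras are anti-isomorphic, so under (H2) both are type I factors.

### 3.2 A factor carrying the 3-cocycle

Using a free group to realize a 3-cocycle is a device familiar from work of Jones and Sutherland. Choose a dense sequence $g_0=e,g_1,\dots$ in $G$. Let $\Gamma$ be the free group on generators indexed by $n\ge0$. It acts on $G$ by right translations by the $g_n$, and on $Y=\{0,1\}^\Gamma$ by the Bernoulli shift. Put
$$Q=L^\infty(G\times Y)\rtimes\Gamma.$$
Write $x$ for the $G$-coordinate. The generators $v_n$ satisfy $v_nf(x)v_n^*=f(xg_n)$.

As $\Gamma$ is free, there are automorphisms $\alpha_g$ of $Q$ that fix $L^\infty(Y)$ and satisfy
$$\alpha_g(f)(x)=f(gx),\qquad\alpha_g(v_n)=\omega(g,x,g_n)v_n.$$
They form a Borel family. Put $u_{g,h}=\omega(g,h,x)\in Q$. Identity (1) at $(g,h,x,g_n)$ gives
$$\alpha_{gh}=\mathrm{Ad}\,u_{g,h}\circ\alpha_h\circ\alpha_g.\tag{6}$$

For a graded space $E=L^2(Z)$, define $\pi_E:Q\rightsquigarrow Q$ by $\pi_E(y)(z)=\alpha_{\deg z}(y)$. By (6), $\pi_E\pi_F\cong\pi_{E\otimes F}$. We write $\pi_C$ for $\pi_{L^2C}$.

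**Lemma 4.** *$\mathrm{Hom}(\pi_E,\pi_F)$ consists of the operators $t\otimes1$ with $t:E\to F$ graded.*

*Proof.* Graded operators clearly intertwine. Conversely, every $\alpha_g$ fixes $L^\infty(Y)$ and $v_0$. The relative commutant of these in $Q$ is $L^\infty(G)$, because $\Gamma$ acts essentially freely on $Y$ and $v_0$ acts ergodically on $Y$. So an intertwiner is a function $t(x)$ with values in $\mathbb B(E,F)$.

Intertwining $C_0(G)$ makes $t(x)$ graded for almost every $x$. Intertwining $v_n$ then gives $t(xg_n)=t(x)$ almost everywhere. Since the $g_n$ are dense, $t$ is constant. ∎

Lemmas 3 and 4 give
$$\pi_A\pi_B\sim\pi_B\pi_A.\tag{7}$$

### 3.3 Crossed products

For $C=A,B$ and $c\in C$, define unitaries in $\mathbb B(L^2C)\otimes Q$ by
$$\ell_c\delta_d=\psi_C(c,d)\,u_{c,d}\,\delta_{cd},\qquad r_c\delta_d=\psi_C(d,c)\,u_{d,c}\,\delta_{dc}.$$
By (1), (2) and (6),
$$\ell_c^*\pi_C(y)\ell_c=\pi_C(\alpha_c(y)),\qquad\ell_c\ell_d=\psi_C(c,d)\,\ell_{cd}\,\pi_C(u_{c,d}).\tag{8}$$
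So $P_C=(\pi_C(Q)\cup\{\ell_c\})''$ is the crossed product of $Q$ by a cocycle action of $C$. The inclusions $Q\subset P_C\subset\mathbb B(L^2C)\otimes Q$ define arrows $\iota_C:Q\rightsquigarrow P_C$ and $\kappa_C:P_C\rightsquigarrow Q$, with $\iota_C\kappa_C=\pi_C$.

We use three standard facts about cocycle crossed products [Su, NS]; see also [VV, §1].

* $L^2P_C=L^2C\otimes L^2Q$ as $P_C$-$Q$-bimodules. Thus $\kappa_C$ is conjugate to $\iota_C$.
* $P_C$ is the fixed algebra of the right action $\gamma_c=\mathrm{Ad}\,r_c\circ(\mathrm{id}\otimes\alpha_c)$. Integrating $\gamma$ gives a weight $I_C$ for $\kappa_C$.
* There is a weight $T_C$ for $\iota_C$ such that $(\mathrm{id}\otimes T_C)(y^*y)=\int y_c^*y_c\,dc$ whenever $y=\int(1\otimes\ell_c)y_c\,dc$. Here $c\mapsto y_c\in\mathbb B(E)\otimes Q$ is bounded, Borel and compactly supported.

The weight $I_C$ is bounded on each positive element of $C_c(C)\subset\mathrm{End}(\pi_C)$. So **$I_C$ is semifinite over $\iota_C$**.

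The unitaries $(1\otimes\ell_c)r_c^*$ lie in $\mathrm{End}(\kappa_C\iota_C)$, because $\gamma$ fixes $P_C$. Their integrals against functions in $C_c(C)$ are square-integrable for $\mathrm{id}\otimes T_C$. The weak closure of the left ideal of square-integrable elements therefore contains a unitary. So **$T_C$ is semifinite over $\kappa_C$**.

Finally, the first formula in (8) shows that $\pi_C\iota_C$ is equivalent to a multiple of $\iota_C$. Taking conjugates as well, we have
$$\pi_C\iota_C\sim\iota_C,\qquad\kappa_C\pi_C\sim\kappa_C.\tag{9}$$

### 3.4 Morphisms of words are intertwiners

For a word $\mathbf w=C_0\cdots C_n$ put $\theta_{\mathbf w}=\kappa_{C_0}\pi_{C_1}\cdots\pi_{C_{n-1}}\iota_{C_n}$. Through $\kappa_{C_n}$, we regard its values as lying in $\mathbb B(\mathcal H_{\mathbf w})\otimes Q$.

**Lemma 5.** *Put $\Omega=\Omega(\mathbf c;x)$. The map $t\mapsto\Omega(t\otimes1)\Omega^*$ is a bijection from morphisms $\mathbf w\to\mathbf w'$ onto $\mathrm{Hom}(\theta_{\mathbf w},\theta_{\mathbf w'})$. It respects extension on both sides.*

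*Proof.* Apply (1) at $(c_i,h_{i+1},g,x)$ and multiply over $i<n$. This gives
$$\Omega(\mathbf c;gx)\,\omega(c_n,g,x)\prod_{i<n}\omega(c_i,h_{i+1}g,x)=\Omega(\mathbf c;g)\,\omega(h_0,g,x).\tag{10}$$
From (6), from (1) at $(g,c_0,h_1,x)$, and from (10), we obtain respectively
$$\begin{aligned}\Omega^*\theta_{\mathbf w}(y)\Omega&=\pi_{\mathcal H_{\mathbf w}}(y)&&(y\in Q),\\ \Omega^*\theta_{\mathbf w}(\ell_g)\Omega&=\lambda_g\,\omega(g,h_0,x)&&(g\in C_0),\\ \Omega^*r_g\,(\mathrm{id}\otimes\alpha_g)(\Omega)&=\rho_g\,\omega(h_0,g,x)&&(g\in C_n).\end{aligned}$$

By the first formula and Lemma 4, the operators intertwining $Q$ are the $\Omega(t\otimes1)\Omega^*$ with $t$ graded. Such a $t$ intertwines all functions of $(h_0,x)$. By the second formula, the operator intertwines the $\ell_g$ exactly when $t$ intertwines $\lambda$. By the third, it is fixed by $\gamma$, and so has entries in $P_{C_n}$, exactly when $t$ intertwines $\rho$.

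Adding a variable $c$ on the left multiplies $\Omega$ by $\bar\omega(c,h_0,x)$, which commutes with $1\otimes t$. Extending an intertwiner on the right replaces $x$ by $c_{n+1}x$. Then (10) with $g=c_{n+1}$ gives the extension rule of §1.2. ∎

### 3.5 End of the proof

Put $\theta=\kappa_A\iota_B$ and $\bar\theta=\kappa_B\iota_A$. By Lemmas 3 and 5, their endomorphism algebras are type I factors. The centres of $P_A$ and $P_B$ embed in the centres of these algebras, so $P_A$ and $P_B$ are factors. By (7) and (9),
$$\theta\bar\theta\theta=\kappa_A\pi_B\pi_A\iota_B\sim\kappa_A\pi_A\pi_B\iota_B\sim\theta.$$

By (W2), $I_B$ is semifinite over $\kappa_A\iota_B=\theta$. Again by (W2), $T_A$ is semifinite over
$$\kappa_A\pi_B\iota_A\kappa_A=\kappa_A\pi_B\pi_A\sim\kappa_A\pi_A\pi_B\sim\kappa_A\pi_B=\theta\kappa_B.$$
By (W1) and (W3), $\bar\theta$ has a weight semifinite over $\theta$. Symmetrically, $\theta$ has a weight semifinite over $\bar\theta$. So Lemma 1, the Enock–Nest theorem and Lemma 2 apply. Lemma 5 translates the conclusion into the first assertion of Theorem A.

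Now let $K=\{e\}$ and let all cocycles be trivial. Then $X_n=\mathcal H_n$, and $\mathcal H_1=L^2(G)$ through the degree. The measure-class isomorphism
$$(a_0,b_1,a_2,b_3)\mapsto(b_1a_2,\ a_0b_1a_2b_3)$$
identifies $\mathcal H_3$ with $L^2(G)\otimes\mathcal H_1$. The degree, $\lambda$ and $\rho$ involve only the second factor, so $H=L^2(G)$.

Consider a point $(a_0,b_1,\dots,b_5)$. Under $w_2$, its two $H$-coordinates are
$$t=b_3a_4,\qquad s=b_1a_2\,a_L(t).$$
Under $w_1$, they are
$$s'=b_1a_2,\qquad t'=b_R(s')\,b_3a_4.$$
Thus $V$ is the push-forward by $(s,t)\mapsto(s',t')$, which is $W$. ∎

## 4. Proof of Theorem B

Assume $\omega=1$. Then $\lambda$ and $\rho$ are the twisted left and right regular representations, and morphisms extend by tensoring with $1$. By Lemma 2 we may write $V$ for $V_0$.

### 4.1 Preliminaries

The algebra $D_{CC'}$ is $[C_0(G)\,C^*(\lambda)\,C^*(\rho)]$ acting on $L^2C\otimes L^2G\otimes L^2C'$. Here $C_0(G)$ acts through the degree, and $C^*(\lambda)$, $C^*(\rho)$ denote the integrated algebras. Put $\mathcal N_{CC'}=D_{CC'}''$.

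*Every word from $C$ to $C'$ carries a faithful normal representation of $\mathcal N_{CC'}$.* To see this, write its space as $L^2C\otimes E\otimes L^2C'$. The unitary $\delta_c\otimes\delta_d\mapsto\psi_C(c,d)\,\delta_{cd}\otimes\delta_d$ and its mirror image show that replacing $E$ by $L^2C\otimes E\otimes L^2C'$ changes only the multiplicity. The degree of this larger space is distributed in the Haar class, by Lemma 3. So it is quasi-equivalent to $L^2G$ as a graded space.

In particular $\mathcal N_{AB}\cong\mathbb B(X_1)$, and $D_{AB}$ acts faithfully and irreducibly on $X_1$.

Let $\mathcal D$ be a nondegenerate C\*-algebra of operators. We say that a C\*-algebra $\mathcal A$ on the same space *acts on* $\mathcal D$ if $[\mathcal A\mathcal D]=\mathcal D$. In that case, multipliers of $\mathcal A$ are multipliers of $\mathcal D$. A von Neumann algebra $\mathcal B$ *acts normally* if $\mathcal B\mathcal D\subset\mathcal D$ and each map $b\mapsto bd$ is continuous on bounded sets from the strong topology to the norm topology. Then every nondegenerate C\*-subalgebra of $\mathcal B$ acts. A type I factor acts normally if and only if its ideal of compact operators acts.

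For $C=A,B$, fix a Borel map $s:G\to C$ with $s(cg)=cs(g)$. The operators $\lambda$ and $\rho$ lift to strictly continuous families of multipliers of $D=D_{CC'}$, indexed by the central extensions defined by the cocycles. Hence, for any graded space $E$,
$$\lambda_{s(\deg E)},\ \rho_{s(\deg E)}\in M(D\otimes\mathbb K(E)).\tag{11}$$
Indeed, each is the image of a unitary in $M(D\otimes C_0(\tilde C))$ under a nondegenerate representation of $C_0(\tilde C)$ on $E$, where $\tilde C$ is the relevant extension.

Let $J,\hat J$ be the modular conjugations of the quantum group and its dual. Then $J\hat SJ=\hat S$ and $\hat JM'\hat J=M'$. By [BSV, Proposition 2.6 and its proof],
$$\mathcal S_1:=[\hat S\,JSJ]=J[S\hat S]J=\hat J\,\mathcal C(V)\,\hat J\tag{12}$$
is a C\*-algebra. It acts irreducibly on $H$. Put also $\mathcal S_2=\hat S$.

### 4.2 Two C\*-algebras on $\mathcal H_5$

Write the word as $C_0\cdots C_5=ABABAB$. The endomorphism algebras of adjacent pairs of letters are commuting type I factors $\mathbb B(L_0),\dots,\mathbb B(L_4)$. By Lemma 5 and (5),
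$$\mathcal H_5=L_0\otimes\dots\otimes L_4\otimes H\otimes H\otimes X_1.$$
The endomorphisms of the subword $C_i\cdots C_j$ form the algebra $\mathbb B(L_i\otimes\dots\otimes L_{j-1})\otimes(N_i'\cap N_j)$.

Fix $m\in\{1,2\}$. Put $C=C_m$, $U=\mathcal H_m$ and $\mathcal R=L^2(C_{m+1}\times\dots\times C_5)$. Let $D=D_{AC}$ act on $U$. Omitting factors on which an algebra acts trivially, define
$$\mathcal D=D\otimes\mathbb K(\mathcal R),\qquad\mathcal T=\mathbb K(L_m\otimes\dots\otimes L_4)\otimes\mathcal S_m\otimes\mathbb K(H\otimes X_1).$$
We shall prove $\mathcal D=\mathcal T$ by showing that each acts on the other.

Let $\mathcal B_1$ be the commutant of the endomorphisms of $C_0\cdots C_3$. Let $\mathcal B_2$ be the endomorphisms of $C_m\cdots C_5$. Then
$$\mathcal B_1=\mathcal N_{AB}\otimes\mathbb B(L^2(C_4\times C_5))=\mathbb B(L_3\otimes L_4)\otimes1\otimes\mathbb B(H\otimes X_1),$$
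$$\mathcal B_2=\mathbb B(L_m\otimes\dots\otimes L_4)\otimes V(M_m\otimes\mathbb B(H))V^*,$$
where $M_1=M'$ and $M_2=\mathbb C$.

**Step 1: $\mathcal B_2$ acts normally on $\mathcal D$.** More generally, let $E$ be graded. Consider the algebra of graded operators on $L^2C\otimes E$ that commute with $\lambda$, where $L^2C$ is the last factor of $U$. We show that it acts normally on $D\otimes\mathbb K(E)$.

The unitary $z=\rho_{s(\deg E)}$ commutes with $\lambda$. It transforms the function $s(c\cdot\deg E)$ into the coordinate $c$. So $z$ conjugates our algebra into the commutant of $L^\infty(C)$ and $\lambda$, which is $1\otimes\mathbb B(E)$. That algebra acts normally, and $z$ is a multiplier by (11).

**Step 2: $\mathcal B_1$ acts normally on $\mathcal D$.** Write $\mathcal H_3=U\otimes E\otimes L^2B$, where $E=L^2A$ or $E=\mathbb C$. We must show that $\mathcal N_{AB}$ acts normally on $D\otimes\mathbb K(E\otimes L^2B)$. Let
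$$F=L^2G\otimes\overline{L^2A}\otimes L^2A\otimes\ell^2,$$
graded by its first factor. By §4.1 there is an isometric intertwiner
$$L^2C\otimes E\otimes L^2B\to L^2C\otimes F\otimes L^2B.$$
Its left extension intertwines $\mathcal N_{AB}$. It is also a multiplier, by Step 1 applied to $(E\oplus F)\otimes L^2B$. So we may replace $E$ by $F$.

Substitute $g\mapsto(\deg U)g$ in $L^2G$. This is implemented by a unitary in $M(C_0(G)\otimes\mathbb K)$. Afterwards the degree no longer involves $U$, and $a\in A$ acts on the first four factors by $\lambda_a\otimes\tau_a\otimes1\otimes1$, where $\tau$ is left translation.

For an ordinary unitary representation $y$ of $A$, the unitary $y_{s(g)}$ conjugates $1\otimes\tau_a$ to $y_a\otimes\tau_a$. Apply this with $y=\bar\lambda\otimes\lambda$ on $\overline{L^2A}\otimes L^2A$. Then apply its inverse with $y=\lambda\otimes\bar\lambda$ on $U\otimes\overline{L^2A}$. Both unitaries are multipliers, by (11). They preserve the degree and turn the action of $a$ into $1\otimes\tau_a\otimes1\otimes\lambda_a$.

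Now every generator of $\mathcal N_{AB}$ acts trivially on $U$. So $\mathcal N_{AB}$ acts normally.

**Step 3: $\mathcal T$ acts on $\mathcal D$.** Let $\mathcal K_1$ be the ideal of compact operators of the type I factor $\mathcal B_1$. Put
$$\mathcal K_2=\mathbb K(L_m\otimes\dots\otimes L_4)\otimes V(S_m\otimes\mathbb K(H))V^*\subset\mathcal B_2,$$
where $S_1=JSJ$ and $S_2=\mathbb C$. Both act on $\mathcal D$, by Steps 1 and 2. Since $[(1\otimes\mathbb K)V(1\otimes\mathbb K)]=\hat S\otimes\mathbb K$ and $[\hat SS_m\hat S]=\mathcal S_m$, we have $[\mathcal K_1\mathcal K_2\mathcal K_1]=\mathcal T$. So $\mathcal T$ acts.

**Step 4: $\mathcal B_1$ and $\mathcal B_2$ act normally on $\mathcal T$.** For $\mathcal B_1$ this is clear. The unitary $V\in M(\hat S\otimes\mathbb K(H))$ is a multiplier of $\mathcal T$, which settles $\mathcal B_2$ when $m=2$.

When $m=1$, it suffices by (12) to show that $M'\otimes\mathbb B(L)$ acts normally on $\mathcal C(V)\otimes\mathbb K(L)$, for any Hilbert space $L$. The algebra $\mathcal C(V)$ is the closed span of the operators $k=(\zeta^*\otimes1)V(1\otimes\eta)$, with $\zeta,\eta\in H$. The second leg of $V$ lies in $M$. So for $y\in M'\otimes\mathbb B(L)$ and $l\in L$,
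$$y(k\otimes l)=(\zeta^*\otimes1\otimes1)\,V_{12}\,\big(1\otimes y(\eta\otimes l)\big).$$
This lies in $[\mathcal C(V)\otimes L]$ and has norm at most $\|\zeta\|\,\|y(\eta\otimes l)\|$, as required.

**Step 5: $\mathcal D$ acts on $\mathcal T$.** We use only Step 4.

First, $\mathbb K(\mathcal R)$ acts. The algebra $\mathcal B_1$ contains $\mathbb K(L^2(C_4\times C_5))$ and the algebra $C^*(\rho)$ of the letter $C_3$. The algebra $\mathcal B_2$ contains $C_0(C_3)$. As $[C^*(\rho)C_0(C_3)]=\mathbb K(L^2C_3)$, the compact operators on $L^2(C_3\times C_4\times C_5)$ act. This suffices when $m=2$.

By Lemma 3, $L^2(C_3\times C_4)$ carries a continuous unitary representation $\mu$ of $G$ that translates the degree on the left. When $m=1$ we have $C_0(C_2)\subset\mathcal B_2$, so $z=\mu_{c_2}$ is a multiplier of $\mathcal T$. The algebra $z^*\mathbb K(L^2C_2)z$ commutes with the functions of $c_2c_3c_4$, so it lies in $\mathcal B_2$. Hence $\mathbb K(L^2C_2)$ acts too.

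Next, the three generating algebras of $D$ act.

* The algebra $C^*(\lambda)$ of the letter $C_0$ lies in $\mathcal B_1$.
* For $f\in C_0(G)$, the function $f(c_0\cdots c_3)$ lies in $\mathcal B_1$. Multiply these functions by $C_0(C_{m+1}\times\dots\times C_3)$. The closed span is unchanged if $f(c_0\cdots c_3)$ is replaced by $f(c_0\cdots c_m)$. So $C_0(G)$ acts through the degree of $U$.
* Put $\nu=\mu$ if $m=2$, and $\nu=z^*\mu z$ if $m=1$. Then $\nu$ translates $c_{m+1}\cdots c_4$ on the left. So $\rho_c\otimes\nu_c^*\in\mathcal B_2$, where $\rho$ acts on the letter $C_m$. Therefore $\rho_c\otimes1=(\rho_c\otimes\nu_c^*)(1\otimes\nu_c)$ is a family of multipliers of $\mathcal T$, strictly continuous on $\tilde C$. So $C^*(\rho)$ acts.

Thus $\mathcal D$ acts on $\mathcal T$. With Step 3,
$$\mathcal D=[\mathcal T\mathcal D]=[\mathcal D\mathcal T]^*=\mathcal T.$$

The cases $m=2$ and $m=1$ give the second and third isomorphisms of part 1. They come from an equality of concrete algebras, so they extend to the weak closures.

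For the first isomorphism, exchange $A$ and $B$. The relative commutants become those of the tower $N_1\subset N_2\subset\cdots$. By biduality [V1, Theorems 2.6 and 2.7], this tower has the form (4) for the dual action of $(\hat M,\hat\Delta^{\rm op})$. So (5) holds for it, with the right regular representation of that quantum group. The first-leg algebra of this unitary is isomorphic to $S$, by Pontryagin duality and the unitary antipode. The case $m=2$ now gives $S\otimes\mathbb K\cong D_{BB}\otimes\mathbb K$.

### 4.3 Regularity

An irreducible C\*-algebra of operators equals the compact operators exactly when it is elementary. It contains them exactly when it has an elementary ideal. Both properties pass to opposite and to Morita equivalent algebras. So by (12) and part 1, $V$ is regular if and only if $D_{AB}=\mathbb K(X_1)$, and semi-regular if and only if $D_{AB}\supset\mathbb K(X_1)$.

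For $g\notin AB$, let $\varpi_g$ be the representation of $D_{AB}$ induced from evaluation at $g$. Its spectral measure on $G$ is concentrated on $AgB$, while that of $X_1$ is concentrated on $AB$. So $\varpi_g$ contains no copy of $X_1$.

Suppose $D_{AB}\supset\mathbb K(X_1)$. Then every $\varpi_g$ with $g\notin AB$ vanishes on this ideal. If the orbit $AB$ were not open, its complement would be dense. These $\varpi_g$ would then form a faithful family, a contradiction. So $AB$ is open. If $D_{AB}=\mathbb K(X_1)$, no such $\varpi_g$ can exist, so $G=AB$.

Finally, suppose $AB$ is open. Then it is homeomorphic to $(A\times B)/K$. Let $I$ be the ideal of $D_{AB}$ generated by $C_0(AB)$. The reduced imprimitivity theorem [QS], applied to the central extension, shows that $I$ is Morita equivalent to $C_r^*(K,\sigma)$. The algebra $D_{AB}$ contains $\mathbb K(X_1)$ if and only if its nonzero ideal $I$ does. Also $I=D_{AB}$ when $G=AB$. This proves parts 2 and 3. ∎

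**Necessity of (H2).** Under (H1) alone, $\mathcal N_{AB}$ has a faithful normal representation with commutant $W^*(K,\bar\sigma)$, by Lemma 3 and §4.1. For every quantum group, $[S\hat S]''=\mathbb B(H)$. So no quantum group can satisfy the von Neumann algebraic form of the third isomorphism unless (H2) holds.

## 5. Examples

**Pairs of parabolic subgroups.** Let $\mathbb F$ be a local field, let $k,l\ge1$, and put $n=k+l+1$ and $G=PGL_n(\mathbb F)$. Let $A$ and $B$ be the stabilizers of a $k$-plane and an $l$-plane with zero intersection. Take all cocycles trivial.

The $B$-orbit of the $k$-plane consists of all $k$-planes that meet the $l$-plane in $0$. So $AB$ is open, conull and different from $G$. The intersection is
$$K=\left\{\begin{pmatrix}a&0&x\\0&b&y\\0&0&1\end{pmatrix}\right\}=\mathrm{Aff}_k\times\mathrm{Aff}_l,\qquad\mathrm{Aff}_k=GL_k(\mathbb F)\ltimes\mathbb F^k.$$

The group $GL_k(\mathbb F)$ has an open conull orbit on the dual of $\mathbb F^k$, with stabilizer $\mathrm{Aff}_{k-1}$. By imprimitivity and induction, $W^*(\mathrm{Aff}_k)$ is a type I factor and $C_r^*(\mathrm{Aff}_k)$ has an elementary ideal. Theorems A and B give a quantum group that is semi-regular but not regular, with
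$$S\otimes\mathbb K\cong\big(C(\mathrm{Gr}_l(\mathbb F^n))\rtimes_rB\big)\otimes\mathbb K,\qquad\hat S\otimes\mathbb K\cong\big(C(\mathrm{Gr}_k(\mathbb F^n))\rtimes_rA\big)\otimes\mathbb K.$$
Here $A\cap B$ has dimension $k(k+1)+l(l+1)$, and it is nonamenable once $k\ge2$.

**A spin version of the Iwasawa decomposition.** Let $G=SL_{2r+1}(\mathbb R)$. Let $A=SO(2r+1)$, with the cocycle of its spin cover. Let $B$ be the full upper triangular subgroup, with trivial cocycle. Then $G=AB$ and $K=(\mathbb Z/2)^{2r}$. The twisted group algebra of $K$ is the even Clifford algebra $M_{2^r}(\mathbb C)$. So these data give a regular quantum group.

## References

* [BGNT] P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset, *Quantization of subgroups of the affine group*, J. Funct. Anal. 280 (2021); *Kohn–Nirenberg quantization of the affine group and related examples*, arXiv:2604.08274.
* [BH] D. Bisch, U. Haagerup, *Composition of subfactors: new examples of infinite depth subfactors*, Ann. Sci. ENS 29 (1996).
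* [BSV] S. Baaj, G. Skandalis, S. Vaes, *Non-semi-regular quantum groups coming from number theory*, Comm. Math. Phys. 235 (2003); arXiv:math/0209069.
* [DC] K. De Commer, *Galois objects and cocycle twisting for locally compact quantum groups*, J. Operator Theory 66 (2011).
* [E] M. Enock, *Inclusions irréductibles de facteurs et unitaires multiplicatifs II*, J. Funct. Anal. 154 (1998).
* [EN] M. Enock, R. Nest, *Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras*, J. Funct. Anal. 137 (1996).
* [H] U. Haagerup, *Operator valued weights in von Neumann algebras I, II*, J. Funct. Anal. 32, 33 (1979).
* [IK] M. Izumi, H. Kosaki, *Kac algebras arising from composition of subfactors*, Mem. Amer. Math. Soc. 158 (2002).
* [KV] J. Kustermans, S. Vaes, *Locally compact quantum groups*, Ann. Sci. ENS 33 (2000); *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
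* [L] R. Longo, *A duality for Hopf algebras and for subfactors I*, Comm. Math. Phys. 159 (1994).
* [NS] Y. Nakagami, C. Sutherland, *Takesaki's duality for regular extensions of von Neumann algebras*, Pacific J. Math. 83 (1979).
* [O] V. Ostrik, *Module categories over the Drinfeld double of a finite group*, Int. Math. Res. Not. (2003).
* [QS] J. Quigg, J. Spielberg, *Regularity and hyporegularity in C\*-dynamical systems*, Houston J. Math. 18 (1992).
* [St] P. Stachura, *From double Lie groups to quantum groups*, arXiv (2002); Fund. Math. 188 (2005).
* [Su] C. Sutherland, *Cohomology and extensions of von Neumann algebras I, II*, Publ. RIMS 16 (1980).
* [V1] S. Vaes, *The unitary implementation of a locally compact quantum group action*, J. Funct. Anal. 180 (2001); arXiv:math/0005262.
* [V2] S. Vaes, *Strictly outer actions of groups and quantum groups*, J. Reine Angew. Math. 578 (2005); arXiv:math/0211272.
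* [VV] S. Vaes, L. Vainerman, *Extensions of locally compact quantum groups and the bicrossed product construction*, Adv. Math. 175 (2003); arXiv:math/0101133.
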